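\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,textcomp}
\usepackage[margin=2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Family}{Family}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ddiv}{div}

\title{K-polystability of four nodal Fano 3-folds via their quotient surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The description of the one-dimensional components in the K-moduli of smooth Fano 3-folds rests on the K-polystability of four nodal 3-folds. We give a short proof of this theorem by passing to the quotient of each 3-fold by $\CC^\ast$ and comparing piecewise linear functions there.
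\end{abstract}

\maketitle

\section{Introduction}

Six deformation families of smooth complex Fano 3-folds give rise to one-dimensional components of the K-moduli space. The description of these components was completed by Abban, Cheltsov, Denisova, Etxabarri-Alberdi, Jiao, Kaloghiros, Martinez-Garcia and Papazachariou \cite{ACD}, who found the missing K-polystable limits in the Mori--Mukai families \textnumero 2.22, 3.12, 4.13 and 3.13. In this note we give a simpler proof of their Main Theorem.

\subsection{The four limits}
Let $\mathcal{S}=\PP^1\times\PP^1$, with coordinates $([r_0:r_1],[s_0:s_1])$, and let
$$
C_\infty=\big\{s_0s_1(r_0s_0-r_1s_1)=0\big\}\subset\mathcal{S}.
$$
In each of the first three families below, we embed $\mathcal S$ in a 3-fold $V$ and let $\pi\colon X_\infty\to V$ be the blowup of $C_\infty$. Our Families 1--4 are Families 3--6 of \cite{ACD}.

\begin{Family}[\textnumero 2.22]\label{fam:2-22}
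Here $V=\PP^3$, and the embedding is $[s_0r_0:s_0r_1:s_1r_0:s_1r_1]$.
\end{Family}

\begin{Family}[\textnumero 3.12]\label{fam:3-12}
Here $V=\PP^1\times\PP^2$, and the embedding is $([r_0:r_1],[s_0^2:s_0s_1:s_1^2])$.
\end{Family}

\begin{Family}[\textnumero 4.13]\label{fam:4-13}
Here $V=(\PP^1)^3$, and the embedding is $([s_0:s_1],[s_0:s_1],[r_1:r_0])$.
\end{Family}

\begin{Family}[\textnumero 3.13]\label{fam:3-13}
This family consists of the smooth complete intersections of divisors of degree $(1,1,0)$, $(0,1,1)$, $(1,0,1)$ in $(\PP^2)^3$. In coordinates $([x_1:x_2:x_3],[y_1:y_2:y_3],[z_1:z_2:z_3])$, let $X'_\infty\subset(\PP^2)^3$ be the subscheme given by
\begin{equation}\label{eq:3-13}
\begin{gathered}
x_2y_3-x_3y_2=y_2z_3-y_3z_2=x_2z_3-x_3z_2=0,\\
x_1y_1z_3+x_1y_3z_1+x_3y_1z_1+x_3y_2z_3=0,\qquad
x_1y_1z_2+x_1y_2z_1+x_2y_1z_1+x_2y_3z_2=0.
\end{gathered}
\end{equation}
\end{Family}

\begin{maintheorem*}[\cite{ACD}]
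The 3-folds $X_\infty$ in Families \ref{fam:2-22}, \ref{fam:3-12}, \ref{fam:4-13} are K-polystable. The scheme $X'_\infty$ is a K-polystable Fano 3-fold whose singular locus is one ordinary double point, and it is a limit of smooth members of family \textnumero 3.13.
\end{maintheorem*}

\subsection{Earlier work and the idea of the proof}
The only earlier proof that we know is the one in \cite{ACD}. It combines Zhuang's equivariant criterion \cite{Zhuang} with the Abban--Zhuang method \cite{AZ,Book}, and it computes and integrates two-parameter Zariski decompositions for more than a dozen flags. The moduli continuity method has since been used to recover the one-dimensional component of a different family, \textnumero 2.25, see \cite{CKSZ}.

We also start from Zhuang's criterion, with the same groups as in \cite{ACD}. Each group contains $\CC^\ast$, and the quotient of the 3-fold by $\CC^\ast$ has a natural model which is a weak del Pezzo surface $B$. The $\beta$-invariants of the 3-fold are averages of invariants of $B$. For a smooth rational curve $C\subset B$, adjunction turns the Abban--Zhuang estimate at a point $p\in C$ into a condition on a weighted set of points of $C$: \emph{the point $p$ must carry at most half of the total weight}. The weights are integrals, but we never compute them, since it is enough to compare them. Usually this follows from an inequality such as
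$$
(2u+\chi-2)_+\leqslant(u+\chi-1)_++(u-1)_+,\qquad\text{where } x_+=\max\{x,0\}.
$$
No integral is evaluated for Families \ref{fam:2-22}--\ref{fam:4-13}. For Family \ref{fam:3-13}, we compute one $\beta$-invariant.

The general tools are adapted from earlier work. Weight spaces are described by divisors on a torus quotient in \cite{AH}, and torus-invariant valuations are studied in \cite{Li}. Quotients were used for $\alpha$-invariants in \cite{Suess,Cable}, and for K-stability in complexity one in \cite{IS}. The Abban--Zhuang method was combined with torus actions in \cite{MW,Wang}. Lemma~\ref{lem:flag} is an averaged form of the estimate in \cite{AZ}, where the splitting into fixed and moving parts also appears. The construction of $X'_\infty$ from a quadric is due to \cite{ACD}, and our smoothing is a variant of the Pfaffian one given there. Our contribution is the reduction of all four cases to such comparisons. We use no result of \cite{ACD} and no computer calculation.

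\subsection{Structure of the paper}
Section~\ref{sec:strategy} contains the reduction to a surface and the criterion that we apply on it. Sections \ref{sec:2-22}--\ref{sec:3-13} treat the four families and are independent of each other.

\section{Strategy of the proof}\label{sec:strategy}

Let $X$ be a Fano 3-fold with ordinary double points. For a prime divisor $\mathbf F$ over $X$, set $\beta_X(\mathbf F)=A_X(\mathbf F)-S_X(\mathbf F)$, where $A_X$ is the log discrepancy and $S_X(\mathbf F)=\frac{1}{(-K_X)^3}\int_0^\infty\vol(-K_X-u\mathbf F)\,du$. We use two facts about K-stability.
\begin{itemize}
\item If a reductive group $G$ acts on $X$, and $\beta_X(\mathbf F)>0$ for every $G$-invariant prime divisor $\mathbf F$ over $X$, then $X$ is K-polystable \cite[Corollary 4.14]{Zhuang}.
\item The mean of $\frac1m\ord_{\mathbf F}$ over a basis of $H^0(X,-mK_X)$ compatible with the filtration by $\ord_{\mathbf F}$ tends to $S_X(\mathbf F)$ as $m\to\infty$, see \cite[\S 3]{BJ}.
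\end{itemize}

\subsection{The quotient surface}
In each of the four cases, we will exhibit the following data. A group $G$ acts on $X$. It is a finite extension of $T=\CC^\ast$ and contains an involution $\tau$ that inverts $T$. We have $\CC(X)=\CC(X)^T(t)$ for a function $t$ of weight $1$. Finally, $\CC(X)^T$ is the function field of a projective surface $\overline B$ with Du Val singularities such that
\begin{itemize}
\item[$(\ast)$] for every $T$-invariant prime divisor $\mathbf D\subset X$, the valuation $\ord_{\mathbf D}$ restricts to $\ord_D$ for a prime divisor $D\subset\overline B$, and every prime divisor in $\overline B$ arises in this way.
\end{itemize}
The minimal resolution $B$ of $\overline B$ will be a weak del Pezzo surface of degree at least $3$ with pairwise disjoint $(-2)$-curves. By $(\ast)$, the birational action of $G$ on $\overline B$ contracts no curve, so $G$ acts on $\overline B$ and on $B$.

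Let $\Lambda_+$ and $\Lambda_-$ be the pullbacks to $B$ of the divisors
$$
\sum_D\max_{\mathbf D\mapsto D}\big(-\ord_{\mathbf D}t\big)D\qquad\text{and}\qquad\sum_D\max_{\mathbf D\mapsto D}\big(\ord_{\mathbf D}t\big)D.
$$
Then $\Theta=\Lambda_++\Lambda_-$ is effective. For $\chi\in\mathbb R$, set $L_\chi=-K_B-|\chi|\Lambda_\pm$, where $\pm$ is the sign of $\chi$. The function $t\cdot\tau^*t$ lies in $\CC(B)$, and its divisor is $\tau^*\Lambda_--\Lambda_+$. Hence $\tau^*L_{-\chi}\equiv L_{\chi}$. Set
$$
I=\int_{\mathbb R}\vol(L_\chi)\,d\chi,\qquad\theta=\frac1I\int_0^\infty\chi\vol(L_\chi)\,d\chi>0.
$$
For a prime divisor $F$ over $B$, set
$$
S(F)=\frac1I\int_{\mathbb R}\int_0^\infty\vol(L_\chi-uF)\,du\,d\chi,\qquad\beta(F)=A_B(F)-\theta\ord_F(\Theta)-S(F).
$$

\begin{lemma}\label{lem:quotient}
Let $\mathbf F$ be a $G$-invariant prime divisor over $X$, or a $T$-invariant prime divisor in $X$. Then $\ord_{\mathbf F}$ restricts on $\CC(B)$ to $c\ord_F$ for some $c>0$ and some prime divisor $F$ over $B$, and $\beta_X(\mathbf F)=c\beta(F)$.
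\end{lemma}

\begin{proof}
Set $v=\ord_{\mathbf F}$. By $T$-invariance, $v(\sum g_kt^k)=\min_k\{v(g_k)+kv(t)\}$ for $g_k\in\CC(B)$. The restriction of $v$ to $\CC(B)$ is not trivial. Indeed, for a divisor in $X$ this is part of $(\ast)$. For a $G$-invariant divisor, a trivial restriction would give $2v(t)=v(t\cdot\tau^*t)=0$, and $v$ would be trivial. The transcendence degree of the residue field drops by at most one under restriction, so the restriction is a divisorial valuation $c\ord_F$.

Fix a rational $2$-form $\omega\neq0$ on $B$, take $K_B=\ddiv\omega$, and set $\Omega=\omega\wedge dt/t$. The valuation $v$ is monomial in $t$ and a local equation of $F$, so $1+\ord_{\mathbf F}\Omega=c(1+\ord_F\omega)$. Therefore, for $g\in\CC(B)^\ast$, the rational section $s=t^kg\,\Omega^{-m}$ of $-mK_X$ satisfies
\begin{equation}\label{eq:order}
mA_X(\mathbf F)-v(s)=c\big(mA_B(F)-\ord_F(\ddiv g-mK_B)\big)-kv(t).
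\end{equation}
Set $\Gamma_s=\ddiv g+mL_{k/m}$, which is the pullback of a $\mathbb Q$-divisor on $\overline B$. Applying \eqref{eq:order} to the divisors in $(\ast)$, we see that $s$ is regular if and only if $\Gamma_s\geqslant0$. So the weight $k$ part of $H^0(X,-mK_X)$ is $H^0(B,\lfloor mL_{k/m}\rfloor)$. The weights that occur are $O(m)$, so all integrals above have bounded support.

Now take a basis of $H^0(X,-mK_X)$ that consists of weight vectors and is compatible with $v$. Substitute $\ddiv g-mK_B=|k|\Lambda_\pm+\Gamma_s$ in \eqref{eq:order}, divide by $m$, and average over the basis. The terms $kv(t)$ cancel, because $\tau$ exchanges the weights $k$ and $-k$. As $m\to\infty$ and $k/m\to\chi$, the number of basis vectors of weight $k$ with $\ord_F\Gamma_s\geqslant mu$ is $\frac{m^2}{2}\vol(L_\chi-uF)+o(m^2)$ for every $u\geqslant 0$. By dominated convergence, the mean of $\frac{|k|}{m}\Lambda_\pm$ tends to $\theta\Theta$, and the mean of $\frac1m\ord_F\Gamma_s$ tends to $S(F)$.
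\end{proof}

Call a point or an irreducible curve $Z\subset B$ \emph{good} if $\beta(F)>0$ for every prime divisor $F$ over $B$ with centre $Z$. For a curve, this just means that $\beta(Z)>0$. Zhuang's criterion now gives the following.

\begin{corollary}\label{cor:reduction}
If all $G$-invariant points and irreducible curves in $B$ are good, then $X$ is K-polystable.
\end{corollary}

\subsection{Balanced curves}
The negative curves on $B$ are $(-1)$-curves and $(-2)$-curves, and any two of them have intersection number at most $1$. We refer to \cite[Chapter 8]{Dolgachev} for such standard facts.

\begin{lemma}\label{lem:zariski}
Let $N=\sum n_\Gamma\Gamma$ be the negative part of the Zariski decomposition of a big $\mathbb R$-divisor $D$ on $B$. For every $(-1)$-curve $\ell$ and every $(-2)$-curve $\Sigma$, we have
$$
n_\ell=\max\big\{0,\ -D\cdot\ell,\ -D\cdot(2\ell+\Sigma')\big\},\qquad
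n_\Sigma=\max\big\{0,\ -\tfrac12D\cdot\Sigma,\ -D\cdot(\ell'+\Sigma)\big\},
$$
where $\Sigma'$ runs over the $(-2)$-curves meeting $\ell$, and $\ell'$ runs over the $(-1)$-curves meeting $\Sigma$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be $\ell$ or $\Sigma$, and let $-D\cdot\gamma$ be a term in the formula for $n_\Gamma$. Then $\gamma\cdot\Gamma=-1$, and $\gamma$ is orthogonal to its other component, if there is one. So $D\cdot\gamma\geqslant N\cdot\gamma\geqslant-n_\Gamma$, with equalities when the support of $\gamma$ is a connected component of the support of $N$. The latter is negative definite, while connected chains of the form $\ell+\ell'$, $\ell+\Sigma+\ell'$ and $\Sigma+2\ell+\Sigma'$ have square zero. Hence each of its connected components is one curve, or a $(-1)$-curve together with a $(-2)$-curve.
\end{proof}

Fix a smooth rational curve $C\subset B$. Let $U$ be the set of $(\chi,u)$ such that $u\geqslant0$ and $L_\chi-uC$ is big. On $U$, write the Zariski decomposition as $L_\chi-uC=P+N$, where $N=\sum n_\Gamma\Gamma$. For a function $\varphi$ on $U$, set
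$$
\langle\varphi\rangle=\frac2I\int_U\varphi\,(P\cdot C)\,du\,d\chi.
$$
Since $\frac{\partial}{\partial u}\vol(L_\chi-uC)=-2P\cdot C$, we have
\begin{equation}\label{eq:means}
\langle1\rangle=1,\qquad\langle u\rangle=S(C),\qquad\langle L_\chi\rangle=-K_B-\theta\Theta.
\end{equation}
Set $\Theta'=\Theta-\ord_C(\Theta)C$ and $\Phi=\langle N\rangle+\theta\Theta'$. The divisor $\Phi$ is effective. It does not contain $C$, because $P\cdot C=0$ wherever $n_C>0$. We say that $C$ is \emph{balanced} at a point $p\in C$ if
$$
\varepsilon_p=\tfrac12\,\Phi\cdot C-(\Phi\cdot C)_p\geqslant0,
$$
and \emph{strictly balanced} at $p$ if $\varepsilon_p>0$.

\begin{lemma}\label{lem:flag}
Let $F$ be a prime divisor over $B$ whose centre contains $p$. Set $\lambda=\ord_F(C)$ and $\mu=A_B(F)-\lambda\geqslant0$. Then
$$
\beta(F)\geqslant\lambda\beta(C)+\mu\big(\varepsilon_p-\tfrac12C^2\beta(C)\big).
$$
\end{lemma}

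\begin{proof}
Write an effective $\mathbb Q$-divisor as $\Gamma=uC+\Gamma'$, where $\Gamma'$ does not contain $C$, and set $y=(\Gamma'\cdot C)_p$. Then
\begin{equation}\label{eq:adjunction}
\ord_F\Gamma\leqslant\lambda u+\mu y.
\end{equation}
This is clear if $y=0$. Otherwise it holds because $(B,C+\frac1y\Gamma')$ is log canonical at $p$ by inversion of adjunction.

Suppose that $\chi$ is rational and $L_\chi$ is big. By \cite[Theorem 6.4]{LM}, the Okounkov polygon $\Delta_\chi$ of $L_\chi$ for the flag $p\in C$ is the closure of the set of $(u,y)$ such that $(\chi,u)\in U$, $n_C=0$ and
$$
(N\cdot C)_p\leqslant y\leqslant(N\cdot C)_p+P\cdot C.
$$
The dimension of a subspace of $H^0(B,mL_\chi)$ equals the number of lattice points $(u,y)\in m\Delta_\chi$ given by its members. So \eqref{eq:adjunction} shows that $\vol(L_\chi-xF)$ is at most twice the area of $\Delta_\chi\cap\{\lambda u+\mu y\geqslant x\}$. Thus
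$$
\int_0^\infty\vol(L_\chi-xF)\,dx\leqslant2\int_{\Delta_\chi}(\lambda u+\mu y)\,du\,dy.
$$
By continuity, this also holds for irrational $\chi$. Integrating in $\chi$, and adding \eqref{eq:adjunction} for $\Gamma=\theta\Theta$, we get
$$
A_B(F)-\beta(F)\leqslant\lambda\big(1-\beta(C)\big)+\mu\big((\Phi\cdot C)_p+\tfrac12\langle P\rangle\cdot C\big).
$$
By \eqref{eq:means}, we have $\langle P\rangle=-K_B-(1-\beta(C))C-\Phi$. Hence $\langle P\rangle\cdot C=2+\beta(C)C^2-\Phi\cdot C$ by adjunction, and the lemma follows.
\end{proof}

\begin{corollary}\label{cor:rules}
Suppose that $C^2\leqslant0$ and that $C$ is balanced at $p$.
\begin{enumerate}
\item If $C$ is good, then $p$ is good.
\item If $C$ is good and $C^2<0$, then every irreducible curve through $p$ is good.
\item If $C^2=0$ and $C$ is strictly balanced at $p$, then every other irreducible curve through $p$ is good.
\end{enumerate}
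\end{corollary}

\begin{proof}
If the centre of $F$ is $p$, then $\lambda>0$. If $F$ is a curve other than $C$, then $\lambda=0$ and $\mu=1$.
\end{proof}

We will use the following remarks without further comment.
\begin{itemize}
\item Call $p$ a \emph{free} point of $C$ if, apart from $C$ itself, no negative curve and no component of $\Theta$ passes through $p$. Then $C$ is balanced at $p$, and strictly so if $\Phi\cdot C>0$.
\item If $\tau(C)\sim C$, then $n_{\tau(\Gamma)}(\chi,u)=n_\Gamma(-\chi,u)$ and $\langle n_{\tau(\Gamma)}\rangle=\langle n_\Gamma\rangle$. So a $\tau$-symmetric inequality between the functions $n_\Gamma$ needs to be checked only for $\chi\geqslant0$.
\item If $C^2=0$, then $P\cdot C>0$ on $U$ by the Hodge index theorem. So $\langle\varphi\rangle>0$ for every continuous $\varphi\geqslant0$ that is positive at some point of $U$.
\item If $u\geqslant 0$ and the class $L_\chi-uC$ is effective, then $(s\chi,su)\in U$ for $0\leqslant s<1$, since $L_0=-K_B$ is big.
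\end{itemize}

\subsection{The surface $B$ in Families \ref{fam:2-22}--\ref{fam:4-13}}\label{sec:toric}
The 3-fold $X=X_\infty$ has one ordinary double point over each of the two nodes of $C_\infty$, and is smooth elsewhere. Let $\widetilde{\mathcal S}\cong\mathcal S$ be the proper transform of $\mathcal S$. Then $-K_X\sim\widetilde{\mathcal S}+\pi^*(-K_V-\mathcal S)$ is $\pi$-ample, the divisor $-K_V-\mathcal S$ is ample, and $-K_X|_{\widetilde{\mathcal S}}$ has bidegree $(3,1)$, $(1,3)$ or $(1,1)$. So $-K_X$ is big and positive on all curves, and $X$ is Fano by the base point free theorem.

The variety $V$ is toric, and two components of $C_\infty$ are torus-invariant. We will choose monomial coordinates $(a,b,t)$ on the open torus in which the third component is $\{a=b=1\}$, and let $T$ scale $t$. The $T$-invariant prime divisors in $X$ are then of three kinds:
\begin{itemize}
\item closures of preimages of curves in the $(a,b)$-torus;
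\item the exceptional divisor over $\{a=b=1\}$;
\item toric divisors, namely the coordinate divisors of $V$ and the other two exceptional divisors.
\end{itemize}
We will tabulate the orders of $(a,b,t)$ along the toric divisors. In every case, the first two orders form a primitive vector in $\mathbb Z^2$. Take the complete toric surface with these rays, and let $\overline B$ be its blowup at the point $(1,1)$, with exceptional curve $E$. Then $(\ast)$ holds.

The tables show that $B$ is the blowup of a toric weak del Pezzo surface of degree $5$ or $6$ at a point of the open orbit. So $B$ is a weak del Pezzo surface with the same $(-2)$-curves. A $(-1)$-curve that meets $E$ comes from a fibre of a conic bundle on the toric surface. Thus the negative curves on $B$ are $E$, the negative toric boundary curves, and the closure of one subtorus for each pair of opposite rays.

\section{K-polystability of the limit in Family \ref{fam:2-22}}\label{sec:2-22}

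In coordinates $[x_0:x_1:x_2:x_3]$ on $\PP^3$, the curve $C_\infty$ consists of the lines $\{x_0=x_1=0\}$ and $\{x_2=x_3=0\}$ and the conic $\{x_0=x_3,\ x_0x_3=x_1x_2\}$.

\paragraph*{\bf The group and the quotient surface}
Set $a=x_0/x_3$, $b=x_1x_2/(x_0x_3)$ and $t=x_1/x_0$. Let $G=\langle T,\tau\rangle$, where $\tau$ exchanges $x_i$ and $x_{3-i}$, so that $\tau(a,b,t)=(1/a,b,b/t)$. The toric divisors are as follows.
$$
\begin{array}{c|cccccc}
\text{zero locus of}&x_0&x_1&x_2&x_3&x_0,x_1&x_2,x_3\\ \hline
\ord(a,b,t)&(1,-1,-1)&(0,1,1)&(0,1,0)&(-1,-1,0)&(1,0,0)&(-1,0,0)\\
\text{curve in }B&A_1&\Theta&\Theta&A_2&F_1&F_2
\end{array}
$$
The resolution adds a $(-2)$-curve $\Sigma$ with ray $(0,-1)$. We get $\Lambda_+=A_1+\frac12\Sigma$ and $\Lambda_-=\Theta-\Lambda_+$, so the label $\Theta$ agrees with Section~\ref{sec:strategy}. Let $H$ and $Q$ be the proper transforms of $\{a=1\}$ and $\{b=1\}$. The negative curves form three chains joining $\Sigma$ to $Q$:
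$$
\Sigma,\,A_1,\,F_1,\,Q;\qquad\Sigma,\,A_2,\,F_2,\,Q;\qquad\Sigma,\,H,\,E,\,Q.
$$
All of them except $\Sigma$ are $(-1)$-curves. For $\chi\geqslant0$, we have
$$
\begin{array}{c|ccccc}
\Gamma&\Sigma&A_1&A_2,\ H&F_1&F_2,\ E,\ Q\\ \hline
L_\chi\cdot\Gamma&0&1+\chi/2&1-\chi/2&1-\chi&1
\end{array}
$$

Both $a$ and $b$ are conic bundles $B\to\PP^1$. The singular fibres of $b$ are $Q+E$ and $A_1+\Sigma+A_2$, the curve $\Theta$ is a smooth fibre of $b$, and $H,F_1,F_2$ are disjoint sections of $b$. Let $R\sim A_1+F_1$ be a general fibre of $a$. The toric boundary gives $-K_B\sim\Sigma+Q+2R$. Hence $L_0-2R\sim\Sigma+Q$ and $L_2\sim Q+2F_1$ are effective.

\begin{lemma}\label{lem:2-22-b}
Every smooth fibre $C$ of $b$ is strictly balanced at all its points outside $F_1\cup F_2$.
\end{lemma}

\begin{proof}
Only $H,F_1,F_2$ contribute to $\Phi|_C$. For $\chi\geqslant0$, Lemma~\ref{lem:zariski} gives
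$$
n_H=(2u+\chi-2)_+\leqslant(u+\chi-1)_++(u-1)_+=n_{F_1}+n_{F_2}.
$$
The inequality is strict at $(\chi,u)=(\frac32,0)\in U$, so $\langle n_H\rangle<\langle n_{F_1}\rangle+\langle n_{F_2}\rangle$.
\end{proof}

\begin{lemma}\label{lem:2-22-a}
The curves $\Sigma$ and $Q$ are good.
\end{lemma}

\begin{proof}
Take $C=R$. Then $\Phi|_R$ is supported at the three points where $R$ meets $Q$, $\Sigma$, $\Theta$, with weights $\langle n_Q\rangle$, $\langle n_\Sigma\rangle$, $\theta$. By Corollary~\ref{cor:rules}(3), it is enough to show that $0<\langle n_Q\rangle\leqslant\langle n_\Sigma\rangle\leqslant\theta$.

Let $\chi\geqslant0$. Intersecting with the nef divisor $Q+F_1$, we get $u+\chi<2$ on $U$. So Lemma~\ref{lem:zariski} gives $n_Q=(u-1)_+\leqslant\frac u2=n_\Sigma$, and $n_Q>0$ at $(0,\frac32)\in U$. Finally, $L_\chi-uR-\frac u2\Sigma\equiv L_{\chi+u}-uF_1$, so that $\vol(L_\chi-uR)\leqslant\vol(L_{\chi+u})$. Therefore
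$$
\langle n_\Sigma\rangle=\tfrac12S(R)\leqslant\frac1I\int_0^\infty\!\!\int_0^\infty\vol(L_{\chi+u})\,du\,d\chi=\theta,
$$
as required.
\end{proof}

\begin{lemma}\label{lem:2-22-negative}
The curve $\Sigma$ is balanced everywhere, $Q$ is balanced at $Q\cap E$, and $H$ is balanced at $H\cap E$.
\end{lemma}

\begin{proof}
The curve $\Theta$ is disjoint from $\Sigma$ and $E$. We apply Lemma~\ref{lem:zariski} with $0\leqslant\chi<2$. For $C=\Sigma$, we get $n_H=n_{A_2}=(u-1+\frac\chi2)_+\geqslant n_{A_1}$, so each of these three functions is at most the sum of the other two. For $C=Q$, we get $n_E=(u-1)_+=n_{F_2}$, so $n_E\leqslant n_{F_1}+n_{F_2}$. For $C=H$, intersecting with the nef divisor $Q+E$ gives $u<2$, so $n_E=(u-1)_+\leqslant\frac u2\leqslant n_\Sigma$.
\end{proof}

\paragraph*{\bf The invariant loci}
We now apply Corollary~\ref{cor:rules}. By Lemma~\ref{lem:2-22-b}, every irreducible curve other than $F_1,F_2$ on which $b$ is not constant is good. In particular, $H$ is good. By Lemmas \ref{lem:2-22-a} and \ref{lem:2-22-negative}, so are $\Sigma$, $Q$, $A_1$ and $E$. A smooth fibre of $b$ other than $\Theta$ passes through a free point of $H$, so it is good. The proper transforms in $X$ of the planes $\{x_0=0\}$ and $\{x_1=0\}$ differ by $\ddiv t$, so they have the same $\beta_X$. Thus $\beta(\Theta)=\beta(A_1)>0$ by Lemma~\ref{lem:quotient}.

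The involution $\tau$ exchanges the disjoint curves $A_1\cup F_1$ and $A_2\cup F_2$, so they contain no $G$-invariant point or curve. Hence all $G$-invariant irreducible curves are good. A $G$-fixed point on a smooth fibre of $b$ is good by Lemma~\ref{lem:2-22-b}. Since $\tau$ acts non-trivially on $E$, any other fixed point is a point of $\Sigma$, a free point of $Q$, or one of $Q\cap E$ and $H\cap E$. These are good by Lemma~\ref{lem:2-22-negative}. So $X$ is K-polystable by Corollary~\ref{cor:reduction}.

\section{K-polystability of the limit in Family \ref{fam:3-12}}\label{sec:3-12}

In coordinates $([r_0:r_1],[z_0:z_1:z_2])$ on $\PP^1\times\PP^2$, the components of $C_\infty$ are $\{z_0=z_1=0\}$, $\{z_1=z_2=0\}$ and $\{r_0z_0=r_1z_1,\ r_0z_1=r_1z_2\}$.

\paragraph*{\bf The group and the quotient surface}
Set $a=r_0z_0/(r_1z_1)$, $b=r_1z_2/(r_0z_1)$ and $t=r_0/r_1$. Let $G=\langle T,\tau\rangle$, where $\tau$ exchanges $r_0$ with $r_1$ and $z_0$ with $z_2$, so that $\tau(a,b,t)=(b,a,1/t)$. The toric divisors are as follows.
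$$
\begin{array}{c|ccccccc}
\text{zero locus of}&r_0&r_1&z_0&z_1&z_2&z_0,z_1&z_1,z_2\\ \hline
\ord(a,b,t)&(1,-1,1)&(-1,1,-1)&(1,0,0)&(-1,-1,0)&(0,1,0)&(0,-1,0)&(-1,0,0)\\
\text{curve in }B&F_1&F_2&A_1&H&A_2&\Sigma_1&\Sigma_2
\end{array}
$$
Here $B=\overline B$. The toric boundary is the cycle $A_1,A_2,F_2,\Sigma_2,H,\Sigma_1,F_1$, in which $\Sigma_1,\Sigma_2$ are $(-2)$-curves and the rest are $(-1)$-curves. The other negative curves are $E$ and the proper transforms $M_1$, $M_2$, $Q$ of $\{a=1\}$, $\{b=1\}$, $\{ab=1\}$. We have $\Theta=0$ and $L_\chi=-K_B+\chi(F_1-F_2)$ for all $\chi$, which gives
$$
\begin{array}{c|ccccc}
\Gamma&\Sigma_1&\Sigma_2&A_1&A_2,\ F_1&H,\ E,\ Q\\ \hline
L_\chi\cdot\Gamma&\chi&-\chi&1+\chi&1-\chi&1
\end{array}
$$
The function $\phi=(a-1)/(b-1)$ has divisor $(M_1+\Sigma_1+F_1)-(M_2+\Sigma_2+F_2)$. It is a conic bundle with exactly these two singular fibres, which are exchanged by $\tau$. The curves $A_1,A_2,H,E,Q$ are sections of $\phi$. Set $p_0=A_1\cap A_2$.

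\begin{lemma}\label{lem:3-12}
Every smooth fibre $C$ of $\phi$ is strictly balanced at all its points other than $p_0$. The curve $A_1$ is balanced at $p_0$.
\end{lemma}

\begin{proof}
Intersecting with the nef divisor $Q+E$, we get $u<1$ on $U$. By Lemma~\ref{lem:zariski}, we have $n_E=n_Q=0$ and
$$
0\leqslant n_H=(2u+|\chi|-2)_+\leqslant(u+|\chi|-1)_+=n_{A_1}+n_{A_2}.
$$
Using the divisors of $a-1$ and $a$, we find $-K_B\sim A_1+A_2+C$ and $L_1-C\sim A_2+\Sigma_2+H$. So $(\frac34,\frac34)\in U$, and both inequalities are strict at this point. Hence $0<\langle n_H\rangle<\langle n_{A_1}\rangle+\langle n_{A_2}\rangle$. Since $\langle n_{A_1}\rangle=\langle n_{A_2}\rangle$ and $H$ is disjoint from $A_1\cup A_2$, the first assertion follows.

For $C=A_1$, Lemma~\ref{lem:zariski} gives $n_{A_2}=(u+\chi-1)_+\leqslant n_{F_1}$ on all of $U$. This is the second assertion.
\end{proof}

\paragraph*{\bf The invariant loci}
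By Lemma~\ref{lem:3-12} and Corollary~\ref{cor:rules}, every irreducible curve on which $\phi$ is not constant is good. In particular, $A_1$ and $H$ are good, and then so is $p_0$. Every smooth fibre of $\phi$ passes through a free point of $H$. So it is good, and so are all its points. The singular fibres contain no $G$-invariant point or curve. Thus $X$ is K-polystable by Corollary~\ref{cor:reduction}.

\section{K-polystability of the limit in Family \ref{fam:4-13}}\label{sec:4-13}

In affine coordinates $(x,y,z)$ on $(\PP^1)^3$, the components of $C_\infty$ are $\{x=y=0\}$, $\{x=y=\infty\}$ and $\{x=y=z\}$.

\paragraph*{\bf The group and the quotient surface}
Set $a=x/z$, $b=y/z$ and $t=z$. Let $G=\langle T,\tau,\iota\rangle$, where $\tau(a,b,t)=(1/a,1/b,1/t)$ and $\iota(a,b,t)=(b,a,t)$. Four of the toric divisors are as follows.
$$
\begin{array}{c|cccc}
\text{zero locus of}&x&y&1/z&x,y\\ \hline
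\ord(a,b,t)&(1,0,0)&(0,1,0)&(1,1,-1)&(1,1,0)\\
\text{curve in }B&A_1&A_1'&F_1&F_1
\end{array}
$$
The other four are their images under $\tau$. They have the opposite vectors and give curves $A_2,A_2',F_2$. So $B=\overline B$ is the smooth quintic del Pezzo surface. Its ten $(-1)$-curves are the six boundary curves, $E$, and the proper transforms $M$, $M'$, $Q$ of $\{a=1\}$, $\{b=1\}$, $\{a=b\}$. We have $\Lambda_+=F_1$, $\Lambda_-=F_2$ and $\Theta=F_1+F_2$. For $\chi\geqslant0$, the divisor $L_\chi$ has degree $1-\chi$ on $Q$ and $A_1$, and degree $1$ on $M$, $E$ and $F_2$.

\begin{lemma}\label{lem:4-13}
A general fibre $C$ of the conic bundle $b$ is strictly balanced at $C\cap Q$ and at its free points. The curve $Q$ is balanced at $Q\cap E$.
\end{lemma}

\begin{proof}
The fibre $C$ is disjoint from $\Theta$. The negative curves that it meets are $Q,A_1,A_2,M$, at four distinct points. For $\chi\geqslant0$, Lemma~\ref{lem:zariski} gives $n_Q=(u+\chi-1)_+=n_{A_1}$, so $n_Q\leqslant n_{A_1}+n_{A_2}$ on $U$. It also gives $n_M=(u-1)_+$. The divisor $-K_B-C$ has square $1$ and positive anticanonical degree, so it is big. Hence $U$ contains a point with $u>1$, and $\langle n_M\rangle>0$. This proves the first assertion.

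For $C=Q$ and $\chi\geqslant0$, we get $n_E=(u-1)_+=n_{F_2}$, so $n_E\leqslant n_{F_1}+n_{F_2}$ on $U$. This proves the second.
\end{proof}

\paragraph*{\bf The invariant loci}
The involution $\tau$ sends each boundary curve to a disjoint one, so the boundary contains no $G$-invariant point or irreducible curve. Let $Z\neq E$ be a $G$-invariant irreducible curve. Then $b$ is not constant on $Z$, since otherwise $a=\iota^*b$ would be constant too. Also $Z\ne M$. So a general fibre $C$ of $b$ meets $Z$ at $C\cap Q$ or at a free point of $C$, and $Z$ is good by Lemma~\ref{lem:4-13} and Corollary~\ref{cor:rules}. In particular, $Q$ is good, and then so are $E$ and the point $Q\cap E$.

There are two other $G$-fixed points. One is $(a,b)=(-1,-1)$, which is a free point of $Q$. The other is the tangent direction $(1,-1)$ at $(1,1)$, which is a free point of $E$. Both are good, so $X$ is K-polystable by Corollary~\ref{cor:reduction}.

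\section{The one-nodal K-polystable limit in Family \ref{fam:3-13}}\label{sec:3-13}

Let $X=X'_\infty$ and $o=([1:0:0],[1:0:0],[1:0:0])$. Modulo the three bilinear equations in \eqref{eq:3-13}, a monomial $x_iy_jz_k$ with $i,j,k\in\{2,3\}$ does not depend on the order of its indices. So $X$ is invariant under permutations of the three factors, and under the exchange of the indices $2$ and $3$.

\begin{lemma}\label{lem:3-13-sing}
The scheme $X$ is an integral 3-fold. It is smooth away from $o$, and $o$ is an ordinary double point.
\end{lemma}

\begin{proof}
In the chart $x_2=1$, the equations reduce to $y_3=x_3y_2$, $z_3=x_3z_2$ and
$$
x_1(y_1z_2+y_2z_1)+y_1z_1+x_3y_2z_2=0.
$$
The forms $y_1z_2+y_2z_1$, $y_1z_1$, $y_2z_2$ have no common zero on $\PP^1\times\PP^1$. So this chart is an open subset of a $\PP^1$-bundle over $\PP^1\times\PP^1$. Its six images under the symmetries cover $X\setminus\{o\}$, and they all contain the point whose three components are $[1:1:-3]$.

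Near $o$, set $x_1=y_1=z_1=1$. Modulo $x_2y_3-x_3y_2$, the two trilinear equations read $(1+x_2y_3)z_i=-x_i-y_i$ for $i=2,3$, and they imply the other two bilinear equations. Hence $X$ is locally $\{x_2y_3=x_3y_2\}\subset\CC^4$.
\end{proof}

\begin{lemma}
The 3-fold $X$ is the central fibre of a flat projective family with smooth total space whose other fibres are smooth members of family \textnumero 3.13.
\end{lemma}

\begin{proof}
Let $\mathcal X\subset(\PP^2)^3\times\mathbb A^1$ be the scheme-theoretic closure of the subscheme defined for $e\neq0$ by
$$
x_2y_3-x_3y_2=e(3x_1y_1+x_2y_3),\quad y_2z_3-y_3z_2=e(3y_1z_1+y_2z_3),\quad z_2x_3-z_3x_2=e(3z_1x_1+z_2x_3).
$$
It is flat over $e=0$. Multiply these equations by $z_i$, $x_i$, $y_i$, where $i=2,3$, and add them. The left-hand sides cancel, so on $\mathcal X$ we have
\begin{equation}\label{eq:syzygy}
3(x_1y_1z_i+x_iy_1z_1+x_1y_iz_1)+x_2y_3z_i+x_iy_2z_3+x_3y_iz_2=0.
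\end{equation}
Thus $\mathcal X_0$ is a closed subscheme of $X$. The other fibres are non-empty, since the product of the three divisor classes is not zero, and they have dimension at least $3$. So $\dim\mathcal X_0\geqslant3$, and $\mathcal X_0=X$ by Lemma~\ref{lem:3-13-sing}.

The family is therefore smooth along $X\setminus\{o\}$. Near $(o,0)$, the first defining equation and the two equations \eqref{eq:syzygy} cut out a smooth 4-fold with local coordinates $x_2,x_3,y_2,y_3$. It contains $\mathcal X$, so it coincides with $\mathcal X$ by dimension. On it, the function $e=(x_2y_3-x_3y_2)/(3+x_2y_3)$ has an isolated critical point. Hence the fibres near $\mathcal X_0$ are smooth 3-folds, and they are complete intersections of the required degrees.
\end{proof}

Following \cite{ACD}, set $q=xy+yz+zx$, and consider the quadric $\mathcal Q=\{q+w_2w_3=0\}$ in $\PP^4$ with coordinates $[x:y:z:w_2:w_3]$. Let $Y\to\mathcal Q$ be the blowup of the three coordinate points of the plane $\{w_2=w_3=0\}$. Each component of the map
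$$
\big([x:w_2:w_3],[y:w_2:w_3],[z:w_2:w_3]\big)
$$
has two of these points, with reduced structure, as its base scheme. So this map is a morphism on $Y$, and it pulls $\mathcal O(1,1,1)$ back to $-K_Y$. It is birational onto its image, which satisfies \eqref{eq:3-13} and hence equals $X$. It follows that $-K_X\sim\mathcal O_X(1,1,1)$ is ample and that $Y\to X$ is crepant. Since $X$ is terminal, $Y\to X$ is small.

\paragraph*{\bf The group and the quotient surface}
Let $T$ act on $w_2,w_3$ with weights $1,-1$, and let $\tau$ exchange $w_2$ and $w_3$. Let $G$ be generated by $T$, $\tau$ and the permutations of $x,y,z$. This group acts on $Y$ and on $X$. Set $t=w_2/x$. The field $\CC(X)^T$ is the function field of the plane $\PP^2$ with coordinates $[x:y:z]$. Let $p_1,p_2,p_3$ be the coordinate points of this plane.

The open set $\{w_2w_3\neq0\}\subset\mathcal Q$ is a principal $T$-bundle over the complement of the conic $\{q=0\}$. Both divisors $\{w_i=0\}$ restrict to this conic, and $t$ has orders $1$ and $0$ along them. In the chart $x=1$, the functions $y,w_2,w_3$ are local coordinates at the blown up point of $\mathcal Q$, and $y$ and $q=-w_2w_3$ are local coordinates at $p_1$. So the exceptional divisor restricts to the monomial valuation with weights $(1,2)$ in $(y,q)$. Thus $(\ast)$ holds for the surface $\overline B$ obtained by these weighted blowups of $p_1,p_2,p_3$.

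The surface $B$ is the blowup of $\PP^2$ at six points of the conic: the $p_i$ and a point infinitely near to each. The divisor $\Theta$ is the proper transform of the conic. If $h$ is the pullback of a line, then $-K_B\sim h+\Theta$ and $\Theta^2=-2$, so $B$ is a weak del Pezzo surface of degree $3$. Its negative curves are $\Theta$, the exceptional curves, and the proper transforms of the lines $p_ip_j$ and of the tangents to the conic at the $p_i$. Since $\tau$ acts trivially on $B$, we have $\Lambda_+\equiv\Lambda_-$, so $L_\chi\equiv-K_B-\frac{|\chi|}{2}\Theta$.

\begin{lemma}
The curve $\Theta$ is good.
\end{lemma}

\begin{proof}
Set $f(s)=\vol(-K_B-s\Theta)$. For $0\leqslant s\leqslant1$, this divisor is a convex combination of the nef divisors $-K_B$ and $h$, so $f(s)=3-2s^2$. For $s\geqslant1$, it is $(3-2s)h$ plus an effective exceptional divisor, so $f(s)=(3-2s)_+^2$. The definitions give
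$$
\theta=S(\Theta)=\frac{\int_0^\infty sf(s)\,ds}{\int_0^\infty f(s)\,ds}=\frac{1+3/16}{7/3+1/6}=\frac{19}{40}.
$$
Hence $\beta(\Theta)=1-\theta-S(\Theta)=\frac1{20}$.
\end{proof}

\paragraph*{\bf The invariant loci}
The only $G$-invariant negative curve is $\Theta$. The only $G$-fixed point is $[1:1:1]$, which lies on no negative curve. So any $G$-invariant point or irreducible curve $Z\neq\Theta$ contains a point $p$ that lies on no negative curve. Let $C$ be the proper transform of the line through $p_1$ and $p$. Then $C^2=0$, and $C$ passes through a free point of $\Theta$, so $C$ is good by Corollary~\ref{cor:rules}(2). Moreover, $p$ is a free point of $C$ and $\Phi\cdot C\geqslant\theta>0$, so $C$ is strictly balanced at $p$. Hence $Z$ is good by Corollary~\ref{cor:rules}(1) and (3). By Corollary~\ref{cor:reduction}, the 3-fold $X'_\infty$ is K-polystable, and the Main Theorem is proved.

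\end{document}
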